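\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lead}[1]{\par\medskip\noindent\emph{#1}--- }
\renewcommand{\refname}{Bibliography}

\title{Re-proving Non-stationary Channel Polarization:\\
A First Moment Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

This paper is about channel polarization, the phenomenon on which polar codes
are built. Ar{\i}kan discovered it for copies of one binary input channel.
Alsan and Telatar showed that it persists when the channel changes arbitrarily
from one use to the next, by an argument resting on Mrs.~Gerber's lemma and
Sperner's theorem. We give a short, self-contained proof which uses neither of
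these, nor martingale convergence. It consists of one lemma on a pair of
channels, drawn from the concavity of entropy, and one application of the
Cauchy--Schwarz inequality. The proof also shows that after $n$ levels the
fraction of unpolarized channels is $O(1/\sqrt n)$, uniformly over all channel
sequences. This order is best possible.

\medskip\noindent
\textbf{Key words:} Polar codes, channel polarization, non-stationary
channels, speed of polarization.

\section*{Résumé}

Nous donnons une preuve courte du théorème de polarisation d'Alsan et Telatar
pour les canaux sans mémoire non stationnaires. Elle repose sur la concavité
de l'entropie et sur l'inégalité de Cauchy--Schwarz. Après $n$ niveaux, la
proportion de canaux non polarisés est $O(1/\sqrt n)$, et cet ordre est
optimal.

\section{Introduction}

Ar{\i}kan's construction \cite{Arikan} repeatedly trades two channels for a
worse one and a better one, until nearly every channel is almost useless or
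almost perfect. The result that gives Alsan's thesis \cite{Alsan} its title,
published with Telatar in \cite{AT}, is an elementary proof of this fact
together with its extension to arbitrary sequences of binary input discrete
memoryless channels (B-DMCs). This is the theorem we re-prove, stationary case
included. The results of the thesis on Gallager's $E_0$ and on mismatched and
compound channels are separate matters, which we do not treat.

What makes the non-stationary case harder is that a mediocre channel may be
paired with a perfect or a useless one. The transform then returns the two
capacities it was given, and no progress is visible. Three approaches to the
problem have been taken.

\lead{Counting the encounters of mediocre channels}
Alsan and Telatar follow the second moment of the capacities. Mrs.~Gerber's
lemma \cite{WZ} shows that it grows by a definite amount when two mediocre
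channels meet. A combinatorial lemma based on Sperner's theorem shows that such
a meeting occurs within $k$ levels in any group of $2^k$ jointly transformed
channels of which more than $\binom{k}{\lfloor k/2\rfloor}$ are mediocre. A
limit in the number of levels, followed by a limit in $k$, ends the proof. The
method has been carried over to classical-quantum channels \cite{HR} and to
arbitrary block-lengths \cite{YM}.

\lead{Averaging the martingales}
Zhao et al.\ \cite{Zhao} average the capacities and the Bhattacharyya
parameters over the channels with a common history of minus and plus
transforms. They obtain a martingale and a supermartingale, and appeal to
martingale convergence. These processes depend on the block-length and stop
after finitely many steps, so a conclusion about their last step also calls for
uniformity in the block-length, a point not addressed there.

\lead{Changing the construction}
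Mahdavifar \cite{Mah}, noting that \cite{AT} gives no speed of polarization,
obtains one by sorting the channels between levels and skipping some
transforms. Random permutations are used in \cite{Soft}.

\medskip
We keep the original construction and look at the \emph{difference} between the
two capacities produced by a transform. If one of them is mediocre, this
difference is large, even when the transform has done nothing but put its
inputs in order. The average difference at level $k$ measures the correlation
between the capacity of a channel and the $k$-th binary digit of its index, and
later levels leave that correlation unchanged. Since a bounded function cannot
be strongly correlated with each of $n$ independent digits, few mediocre
channels can remain. We never need to know which channels meet.

Several ingredients are borrowed. The monotonicity of the second moment is from
\cite{Alsan,AT}. The conservation of correlations is a form of the martingale
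property observed in \cite{Zhao}. The closing use of Cauchy--Schwarz is the
textbook bound on the total influence of a monotone Boolean function
\cite[Ch.~2]{OD}. Our contribution is to join these through a one-step
inequality, \eqref{eq:gap} below, that holds for every pair of channels.

\section{The Construction and the Theorem}

Logarithms are to base $2$, $h$ is the binary entropy function, and
$I(W)\in[0,1]$ is the mutual information across a B-DMC $W$ with uniform input.

Given B-DMCs $V_1,V_2$, let $U_1,U_2$ be independent uniform bits. Send
$X_1=U_1\oplus U_2$ over $V_1$ and, independently, $X_2=U_2$ over $V_2$, and
let $Y=(Y_1,Y_2)$ be the outputs. The \emph{polar transform} produces the
channels
\[
\langle V_1,V_2\rangle^-\colon U_1\to Y,
\qquad
\langle V_1,V_2\rangle^+\colon U_2\to (Y,U_1).
\]
Let $W_0,W_1,\dots$ be any sequence of B-DMCs, and put $W_{0,t}=W_t$. Number
the binary digits of $t$ so that the $k$-th has weight $2^{k-1}$. Level $k\ge1$
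of the construction pairs each $t$ whose $k$-th digit is $0$ with
$t'=t+2^{k-1}$, and sets
\[
W_{k,t}=\langle W_{k-1,t},W_{k-1,t'}\rangle^-,
\qquad
W_{k,t'}=\langle W_{k-1,t},W_{k-1,t'}\rangle^+ .
\]
The first $n$ levels act separately on each \emph{$n$-block}
$\{m2^n,\dots,(m+1)2^n-1\}$. On each of them they form Ar{\i}kan's transform of
length $2^n$, up to the numbering of its outputs.

Fix $0<a<b<1$. Let $\alpha_{n,\tau}$, $\theta_{n,\tau}$ and $\beta_{n,\tau}$ be
the fractions of the indices $0\le t<\tau$ for which $I(W_{n,t})$ lies in
$[0,a)$, $[a,b]$ and $(b,1]$, respectively. Put
\[
\mu_\tau=\frac1\tau\sum_{t<\tau}I(W_t),
\qquad
e_{n,\tau}=\max\bigl\{\,|\alpha_{n,\tau}-(1-\mu_\tau)|,\ \theta_{n,\tau},\
|\beta_{n,\tau}-\mu_\tau|\,\bigr\}.
\]
One can pass to the limit along a single growing block, or average over the
whole sequence before letting $n$ grow. We state the theorem in both forms.

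\begin{theorem}[Polarization \cite{Alsan,AT}]\label{thm:main}
For every sequence of B-DMCs and all $0<a<b<1$,
\[
\lim_{n\to\infty}e_{n,2^n}=0
\qquad\text{and}\qquad
\lim_{n\to\infty}\,\limsup_{\tau\to\infty}\,e_{n,\tau}=0 .
\]
In particular, if $\mu_\tau\to\mu$, the fractions of bad, mediocre and good
channels tend in both senses to $1-\mu$, $0$ and $\mu$.
\end{theorem}

Taking $W_t=W$ for all $t$ gives Ar{\i}kan's theorem, with $\mu=I(W)$. We
measure how mediocre a capacity $x$ is by
\[
g(x)=x(1-x),
\]
and obtain Theorem~\ref{thm:main} from the following finite statement.

\begin{theorem}\label{thm:finite}
Let $n\ge1$ and let $T$ be uniform on an $n$-block. For every sequence of
B-DMCs,
\[
\E\,I(W_{n,T})=\E\,I(W_T)
\qquad\text{and}\qquad
\E\,g\bigl(I(W_{n,T})\bigr)\le\frac{2}{\sqrt n}.
\]
\end{theorem}

\section{One Polar Transform}

\begin{lemma}\label{lem:step}
For any B-DMCs $V_1,V_2$, the capacities $I_i=I(V_i)$ and
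$I^\pm=I(\langle V_1,V_2\rangle^\pm)$ satisfy
\begin{align}
I^-+I^+&=I_1+I_2,\label{eq:sum}\\
g(I^-)+g(I^+)&\le g(I_1)+g(I_2),\label{eq:mono}\\
g(I^-)+g(I^+)&\le 4\,(I^+-I^-).\label{eq:gap}
\end{align}
\end{lemma}

The reason for \eqref{eq:gap} is that if both inputs are easy to guess, the
plus channel is almost perfect, and otherwise the minus channel falls short of
it by a definite factor.

\begin{proof}
Guess $X_i$ from $Y_i$ by choosing a most likely value. Let $B_i$ be the
indicator of a wrong guess, and put $P_i=\Pr(B_i=1\mid Y_i)\le\frac12$ and
$\epsilon_i=\E P_i$. The variables $P_1,P_2$ are independent. Given $Y$, the
bits $B_1,B_2$ are independent with means $P_1,P_2$, and they differ from
$X_1,X_2$ by known bits. Hence, with $p*q=p+q-2pq$,
\begin{align*}
1-I_i&=H(B_i\mid Y)=\E\,h(P_i),\\
1-I^-&=H(B_1\oplus B_2\mid Y)=\E\,h(P_1*P_2),\\
1-I^+&=H(B_2\mid B_1\oplus B_2,Y).
\end{align*}
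The chain rule gives \eqref{eq:sum}. Write $\Delta=I^+-I^-$.

\lead{The minus channel}
Since $p*q=(1-2q)\,p+2q\cdot\frac12$ and $h$ is concave, we have
$1-h(p*q)\le(1-2q)(1-h(p))$ for $0\le q\le\frac12$. Taking expectations, and
using symmetry,
\begin{equation}\label{eq:contract}
I^-\le(1-2\epsilon_2)\,I_1,\qquad I^-\le(1-2\epsilon_1)\,I_2 .
\end{equation}
In particular $I^-\le\min\{I_1,I_2\}$. So the pair $(I^-,I^+)$ has the same sum
as $(I_1,I_2)$ and is at least as spread out, which gives \eqref{eq:mono}
because $g$ is concave. Also, by \eqref{eq:sum} and \eqref{eq:contract},
\begin{equation}\label{eq:minus}
\Delta=(I_1-I^-)+(I_2-I^-)\ge2\epsilon_2I_1+2\epsilon_1I_2
\ge2(\epsilon_1+\epsilon_2)\,I^- .
\end{equation}

\lead{The plus channel}
By the concavity of the logarithm, and since $2/\ln2<3$,
\[
h(x)\le2\log\bigl(\sqrt x+\sqrt{1-x}\bigr)
=\log\bigl(1+2\sqrt{x(1-x)}\bigr)\le3\sqrt{x(1-x)} .
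\]
Given $Y$, each of the two values of $B_1\oplus B_2$ arises from two values of
$(B_1,B_2)$, whose probabilities $u,w$ satisfy
$uw=P_1(1-P_1)P_2(1-P_2)\le P_1P_2$. Its contribution to the conditional
entropy of $B_2$ is $(u+w)\,h\bigl(\frac{u}{u+w}\bigr)\le3\sqrt{uw}$, or zero
if $u+w=0$. Therefore
\begin{equation}\label{eq:plus}
1-I^+\le6\,\E\sqrt{P_1P_2}\le3(\epsilon_1+\epsilon_2).
\end{equation}

Together, \eqref{eq:minus} and \eqref{eq:plus} give $2I^-(1-I^+)\le3\Delta$,
and so
\[
g(I^-)+g(I^+)=2I^-(1-I^+)+\Delta(1-\Delta)\le4\Delta .\qedhere
\]
\end{proof}

Both estimates in this proof are familiar. Inequality \eqref{eq:contract}
expresses that a binary symmetric channel is a degraded erasure channel, and
\eqref{eq:plus} is in substance Ar{\i}kan's Bhattacharyya bound for the plus
channel \cite{Arikan}. For two identical channels, a gain proportional to
$g(I)$ is known; see Guruswami and Velingker \cite{GV}.

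\section{Polarization}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put $J_k=I(W_{k,T})$. Let $S_k=-1$ or $+1$ according as the $k$-th digit of $T$
is $0$ or $1$, so that $S_1,\dots,S_n$ are independent uniform signs. On a pair
of indices combined at level $k$, the sign $S_k$ is $-1$ for the minus channel
and $+1$ for the plus channel, and the other signs are constant. Averaging
\eqref{eq:sum}, \eqref{eq:mono} and \eqref{eq:gap} over these pairs therefore
gives, for $1\le k\le n$,
\begin{gather}
\E J_k=\E J_{k-1},\qquad
\E[S_jJ_k]=\E[S_jJ_{k-1}]\quad(j<k),\label{eq:A}\\
\E\,g(J_k)\le\E\,g(J_{k-1}),\label{eq:B}\\
\E\,g(J_k)\le4\,\E[S_kJ_k].\label{eq:C}
\end{gather}
The first claim follows from \eqref{eq:A}. Using \eqref{eq:B}, \eqref{eq:C} and
\eqref{eq:A} in turn, we get for every $1\le k\le n$
\[
\E\,g(J_n)\le\E\,g(J_k)\le4\,\E[S_kJ_k]=4\,\E[S_kJ_n].
\]
Now sum over $k$. The variable $S=S_1+\dots+S_n$ has mean $0$ and second moment
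$n$, and $|J_n-\frac12|\le\frac12$, so
\[
n\,\E\,g(J_n)\le4\,\E\bigl[S\,(J_n-\tfrac12)\bigr]\le2\,\E|S|\le2\sqrt n .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=\min\{a,1-b\}$, and let $f(x)$ be either $\ind\{x\ge a\}$ or
$\ind\{x>b\}$. If $f(x)=1$ then $x\ge\delta$, and if $f(x)=0$ then
$1-x\ge\delta$. In both cases $|f(x)-x|\le g(x)/\delta$. By
Theorem~\ref{thm:finite}, the average of $f(I(W_{n,t}))-I(W_t)$ over any
$n$-block is thus at most $2/(\delta\sqrt n)$ in absolute value.

The indices $t<\tau$ consist of complete $n$-blocks and $r=\tau\bmod 2^n$
further indices. Hence $|1-\alpha_{n,\tau}-\mu_\tau|$ and
$|\beta_{n,\tau}-\mu_\tau|$ are both at most $2/(\delta\sqrt n)+r/\tau$. As
$\theta_{n,\tau}=1-\alpha_{n,\tau}-\beta_{n,\tau}$,
\[
e_{n,\tau}\le\frac{4}{\delta\sqrt n}+\frac{2r}{\tau}.
\]
The last term is zero for $\tau=2^n$, and tends to zero as $\tau\to\infty$ with
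$n$ fixed.
\end{proof}

\section{Extremality and Robustness}

We close with two remarks, neither of which is needed for the proof.

\lead{The order $1/\sqrt n$ is best possible}
The equality case of the Sperner bound used in \cite{AT} supplies an example.
For $t<2^n$, choose $W_t$ with $I(W_t)=0$, $\frac12$ or $1$ according as the
number of ones among the digits of $t$ is less than, equal to or greater than
$\lfloor n/2\rfloor$. In any pair $(t,t')$, the index $t'$ has exactly one more
digit $1$ than $t$, so $I(W_t)=0$ or $I(W_{t'})=1$. When $I_1=0$ or $I_2=1$,
relations \eqref{eq:sum} and \eqref{eq:contract} force $(I^-,I^+)=(I_1,I_2)$.
By induction, no capacity changes during the $n$ levels. A fraction
\[
2^{-n}\binom{n}{\lfloor n/2\rfloor}\sim\sqrt{\frac{2}{\pi n}}
\]
of the channels therefore ends with capacity exactly $\frac12$, and
Theorem~\ref{thm:finite} is sharp up to its constant. In particular, a uniform
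bound decaying as a power of the block-length requires a change in the
construction, such as that of \cite{Mah}.

\lead{The pairing may be changed}
Suppose that before each level $k$ the channels of an $n$-block are permuted
arbitrarily among the positions that agree in their first $k-1$ digits. Such a
permutation changes none of $\E J_{k-1}$, $\E\,g(J_{k-1})$ and
$\E[S_jJ_{k-1}]$ for $j<k$, so \eqref{eq:A}--\eqref{eq:C} still hold.
Theorem~\ref{thm:finite} is thus valid for every rule that pairs channels with
the same history of minus and plus transforms, even one chosen by an adversary.

\begin{thebibliography}{11}

\bibitem{Arikan}
E.~Ar{\i}kan.
\newblock Channel polarization: A method for constructing capacity-achieving
codes for symmetric binary-input memoryless channels.
\newblock {\em IEEE Trans. Inf. Theory}, 55(7):3051--3073, 2009.

\bibitem{Alsan}
M.~Alsan.
\newblock {\em Re-proving Channel Polarization Theorems: An Extremality and
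Robustness Analysis}.
\newblock PhD thesis no.~6403, EPFL, Lausanne, 2014. arXiv:1412.4261.

\bibitem{AT}
M.~Alsan and E.~Telatar.
\newblock A simple proof of polarization and polarization for non-stationary
memoryless channels.
\newblock {\em IEEE Trans. Inf. Theory}, 62(9):4873--4878, 2016.

\bibitem{WZ}
A.~D. Wyner and J.~Ziv.
\newblock A theorem on the entropy of certain binary sequences and
applications--I.
\newblock {\em IEEE Trans. Inf. Theory}, 19(6):769--772, 1973.

\bibitem{HR}
C.~Hirche and D.~Reeb.
\newblock Bounds on information combining with quantum side information.
\newblock {\em eprint arXiv:1706.09752}, 2017.

\bibitem{YM}
X.~Yao and X.~Ma.
\newblock Capacity-achieving BBT polar codes with interleaver-assisted BP
decoding.
\newblock {\em eprint arXiv:2603.19938}, 2026.

\bibitem{Zhao}
Y.~Zhao, H.~Chi, S.~Xu, L.~Wu, and Y.~Fan.
\newblock A proof of non-stationary channel polarization.
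\newblock {\em eprint arXiv:1812.00160}, 2018.

\bibitem{Mah}
H.~Mahdavifar.
\newblock Polar coding for non-stationary channels.
\newblock {\em eprint arXiv:1611.04203}, 2016.

\bibitem{Soft}
E.~Ozyilkan, S.~M. Sriramu, E.~Erkip, A.~B. Wagner, and J.~Ball\'e.
\newblock SoftBinary coding: A new information-theoretic neural compression
paradigm.
\newblock {\em eprint arXiv:2606.29578}, 2026.

\bibitem{OD}
R.~O'Donnell.
\newblock {\em Analysis of Boolean Functions}.
\newblock Cambridge University Press, 2014.

\bibitem{GV}
V.~Guruswami and A.~Velingker.
\newblock An entropy sumset inequality and polynomially fast convergence to
Shannon capacity over all alphabets.
\newblock {\em eprint arXiv:1411.6993}, 2014.

\end{thebibliography}
\end{document}
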